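\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}

\title{A Short Proof of Eigenvalue Clustering for Spatio-Spectral
Limiting Operators in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Most eigenvalues of a spatio-spectral limiting operator (SSLO) on $L^2(\R^d)$
lie close to $0$ or to $1$. Israel and Mayeli made this quantitative when the
spatial domain is a hypercube and the frequency domain is a dilate of a
coordinate-wise symmetric convex body.

We give a short, self-contained proof of their theorem. It needs no symmetry,
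and it lowers the exponent of the logarithm from $5/2$ to $2$. We write a
weighted count of the eigenvalues as the integral of a density over the cube,
and bound this integral on dyadic boxes by Plancherel's theorem. No wave packet
basis, Gevrey class, lattice point count, Schatten quasi-norm or
one-dimensional eigenvalue estimate is used.
\end{abstract}

\tableofcontents

\section{Introduction}

A nonzero function cannot have both bounded support and bounded Fourier
support. It can come close, however, and the spatio-spectral concentration
problem asks how many independent functions do so for a given pair of domains.
The answer is recorded in the eigenvalues of a compact self-adjoint operator.

For two intervals, the theory was founded by Slepian, Pollak and Landau
\cite{SP61,LP62}. The number of eigenvalues that stay away from $0$ and $1$ was
found asymptotically by Landau and Widom \cite{LW80}, and Karnik, Romberg and
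Davenport \cite{KRD21} proved a non-asymptotic bound of the same order. In
higher dimensions, Landau \cite{Lan75} identified the leading term of the
eigenvalue counting function. Israel and Mayeli \cite{IM24} then bounded the
remainder for a cube and a symmetric convex body, uniformly in the spectral
threshold. The aim of this paper is to obtain their theorem by a much shorter
argument.

\subsection{Statement of the problem and main result}

Let $\widehat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-ix\cdot\xi}\,dx$ be the unitary
Fourier transform on $\R^d$. We write $|A|$ for the Lebesgue measure of a set
$A$ and $\chi_A$ for its indicator function. Two bounded measurable sets
$Q,S\subset\R^d$ determine orthogonal projections $P_Q$ and $B_S$ on
$L^2(\R^d)$ by
\[
P_Qf=\chi_Qf,\qquad \widehat{B_Sf}=\chi_S\widehat f .
\]
The associated SSLO is $B_SP_QB_S$. Its positive eigenvalues, repeated
according to multiplicity, are denoted $\lambda_k(Q,S)$. We fix $Q$ and replace
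$S$ by the dilate $S(r)=\{r\xi:\xi\in S\}$.

\subsubsection{Contributions}

\begin{theorem}\label{thm:main}
Let $d\ge1$, let $Q=[0,1]^d$, and let $S\subset[-1,1]^d$ be compact and convex.
For all $r\ge1$ and $\epsilon\in(0,1/2)$,
\begin{align}
\bigl|\#\{k:\lambda_k(Q,S(r))>\epsilon\}-(2\pi)^{-d}|S(r)|\bigr|
  &\le C_dE_d(\epsilon,r),\label{eq:main1}\\
\#\{k:\lambda_k(Q,S(r))\in(\epsilon,1-\epsilon)\}
  &\le C_dE_d(\epsilon,r),\label{eq:main2}
\end{align}
where $C_d$ depends only on $d$, and
\[
E_d(\epsilon,r):=\max\{r^{d-1}\log(r/\epsilon)^{2},\ \log(r/\epsilon)^{2d}\}.
\]
\end{theorem}

The main theorem of Israel and Mayeli \cite[Theorem 1.1]{IM24} asserts
\eqref{eq:main1} and \eqref{eq:main2} with the exponents $5/2$ and $5d/2$ in
place of $2$ and $2d$. It assumes in addition that $S$ lies in the unit ball
and is invariant under the coordinate reflections. Since
$\log(r/\epsilon)\ge\log2$, their theorem follows from Theorem \ref{thm:main}
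for all $r$ and $\epsilon$, with a constant independent of $S$.

The proof runs as follows. The left sides of \eqref{eq:main1} and
\eqref{eq:main2} are both at most $\int_Q\rho$, where $\rho$ is a weighted sum
of squared eigenfunctions. If $g$ is a cutoff supported in $Q$, Plancherel's
theorem bounds $\int\rho g^2$ by $\|g\|^2$ times the volume of a layer around
$\partial S(r)$, plus a Fourier tail of $g$ (Lemma \ref{lem:local}). Lemma
\ref{lem:cutoff} supplies cutoffs with small tails, and Lemma \ref{lem:layer}
bounds the volume. In Section \ref{sec:proof} we add up the results over dyadic
boxes. The cutoffs for different boxes need not be orthogonal or form a
partition of unity, because $\rho\ge0$.

\subsubsection{Related work}

Earlier proofs of bounds of this kind follow two routes.

The first, begun by Israel \cite{Isr15}, nearly diagonalizes the operator in a
system of wave packets. In \cite{IM24} the system is a tensor product of local
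sine bases with Gevrey cutoffs, and the exceptional packets are counted through
lattice point estimates and Steiner's formula. Marceca, Romero and Speckbacher
\cite{MRS24} replaced the basis by a frame and removed the symmetry assumption,
at the cost of a higher power of the logarithm. Frames are also used in
\cite{HIM26}.

The second route, developed in \cite{MRS24,HIM25}, splits the operator
$(I-P_Q)B_SP_Q$ into pieces and adds their Schatten $p$-quasi-norms, with $p$
of order $1/\log(1/\epsilon)$. Kulikov and Dam Larsen \cite[Theorem 1.3]{KD26}
combined this with a Whitney decomposition, a tensor product reduction, and
singular value estimates for two one-dimensional operators. When one domain is
a finite union of parallelepipeds and the boundary of the other has finite
upper Minkowski content, they bound the left side of \eqref{eq:main2} by
\begin{equation}\label{eq:KD}
C\,r^{d-1}\log(1/\epsilon)\,\log\frac{\alpha r}{\log(1/\epsilon)}
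\qquad(r\ge2,\ \alpha^{-r}<\epsilon<1/2),
\end{equation}
with $C$ and $\alpha$ depending on the domains. They treat smaller $\epsilon$
separately. Azimifard \cite[Theorem 1.2]{Azi26} obtained a bound of the same
order for two general domains, by adding a band-limited smoothing of $\chi_S$
and a tiling of frequency space to the Schatten method. These results allow
more general domains than Theorem \ref{thm:main} and have sharper error terms.
Our contribution is the proof; we do not claim to improve on them.

Several of our ingredients are borrowed. The dyadic boxes are those of
\cite{Isr15,IM24}. The closest precedent for Lemma \ref{lem:local} is
\cite[Lemma 3.1]{MRS24}, where the trace of a spectral projection is estimated
in a discrete frame. We integrate over all modulations instead, as in the
classical arguments of Berezin \cite{Ber72} and Li and Yau \cite{LY83}.
Comparing an eigenvalue count with the trace is a standard step, found for
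example in \cite{Lan67}. Cutoffs made by repeated averaging are also classical
\cite[Sections 1.3--1.4]{Hor}, and a power of the sinc function with order
depending on $\epsilon$ is the smoothing kernel of \cite[Lemma 8.1]{Azi26}. No
result of these works is assumed below.

\section{Notation and Preliminaries}

From now on $Q$, $S$, $r$ and $\epsilon$ are as in Theorem \ref{thm:main}, and
\[
K:=S(r)\subset[-r,r]^d .
\]
We write $\|\cdot\|$ for the $L^2$ norm, and $X\lesssim Y$ when $X\le C_dY$
with $C_d$ depending only on $d$. A \emph{box} is a product of $d$ compact
intervals. If $R$ is a box or an interval, then $2R$ and $3R$ denote its
dilates about its own center.

We regard $L^2(Q)$ as the space of complex-valued functions in $L^2(\R^d)$ that
vanish outside $Q$. On this space $T:=P_QB_KP_Q$ has a bounded integral kernel,
so it is compact, and $0\le T\le I$. Choose an orthonormal basis $\{f_k\}$ of
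$L^2(Q)$ with $Tf_k=\lambda_kf_k$. The positive $\lambda_k$ are the numbers
$\lambda_k(Q,K)$, since $AA^*$ and $A^*A$ share their nonzero eigenvalues for
$A=P_QB_K$. For $u\in L^2(Q)$, evaluating $\langle Tu,u\rangle$ and
$\langle(I-T)u,u\rangle$ gives
\begin{equation}\label{eq:forms}
\sum_k\lambda_k|\langle f_k,u\rangle|^2=\int_K|\widehat u|^2,
\qquad
\sum_k(1-\lambda_k)|\langle f_k,u\rangle|^2=\int_{\R^d\setminus K}|\widehat u|^2 .
\end{equation}
Parseval's identity for $\chi_Q(x)e^{ix\cdot\xi}$ reads
$\sum_k|\widehat{f_k}(\xi)|^2=(2\pi)^{-d}$. Hence
\begin{equation}\label{eq:trace}
\sum_k\lambda_k=\sum_k\int_K|\widehat{f_k}|^2=(2\pi)^{-d}|K| .
\end{equation}

Finally, if $H=\prod_j[-h_j,h_j]$ with all $h_j\ge0$, we define the boundary
layer
\[
\partial_HK:=\{\eta\in\R^d:\ \eta+H\text{ meets both }K\text{ and }\R^d\setminus K\}.
\]

\section{Cutoffs with small Fourier tails}

We need the Fourier tail of a cutoff to fall below one prescribed level only.
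Finitely many averagings achieve this.

\begin{lemma}\label{lem:cutoff}
Let $R$ be a box with side lengths $\ell_1,\dots,\ell_d>0$, let $m\ge1$ be an
integer, and put $H=\prod_j[-4m/\ell_j,4m/\ell_j]$. There is a function
$g:\R^d\to[0,1]$, equal to $1$ on $R$ and to $0$ outside $3R$, such that
\[
\|g\|^2\le|2R|,\qquad \int_{\R^d\setminus H}|\widehat g|^2\le4^{-m}|2R| .
\]
\end{lemma}

\begin{proof}
Let $v$ be the uniform probability density on
$\prod_j[-\frac{\ell_j}{2m},\frac{\ell_j}{2m}]$, and set
$g=\chi_{2R}*v*\dots*v$, with $m$ copies of $v$. Their convolution is a
probability density supported in $\prod_j[-\ell_j/2,\ell_j/2]$. So $0\le g\le1$,
with $g=1$ on $R$ and $g=0$ outside $3R$. Moreover,
\begin{equation}\label{eq:sinc}
\widehat g(\zeta)=\widehat{\chi_{2R}}(\zeta)\prod_{j=1}^d
\left(\frac{\sin(\ell_j\zeta_j/2m)}{\ell_j\zeta_j/2m}\right)^{m}.
\end{equation}
Each factor of the product has modulus at most $1$. If $\zeta\notin H$, then
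$|\ell_j\zeta_j/2m|>2$ for some $j$, and that factor has modulus at most
$2^{-m}$. Both estimates now follow from $\|\widehat{\chi_{2R}}\|^2=|2R|$.
\end{proof}

\section{Technical tools}

\subsection{Counting eigenvalues with a density}

Define weights $w_k\ge0$ and a density $\rho\ge0$ on $Q$ by
\[
w_k:=\min\Bigl\{1,\ \frac{\lambda_k}{\epsilon},\ \frac{1-\lambda_k}{\epsilon}\Bigr\},
\qquad
\rho(x):=\sum_kw_k|f_k(x)|^2 .
\]
Then $w_k=1$ if $\lambda_k\in[\epsilon,1-\epsilon]$, while $w_k\ge\lambda_k$ if
$\lambda_k<\epsilon$, and $w_k\ge1-\lambda_k$ if $\lambda_k>1-\epsilon$. In all
three cases,
\[
|\chi_{(\epsilon,1]}(\lambda_k)-\lambda_k|\le w_k
\qquad\text{and}\qquad
\chi_{(\epsilon,1-\epsilon)}(\lambda_k)\le w_k .
\]
Summing over $k$ and using \eqref{eq:trace}, we find that the left sides of
\eqref{eq:main1} and \eqref{eq:main2} are at most $\sum_kw_k=\int_Q\rho$. Thus
Theorem \ref{thm:main} reduces to the single estimate
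\begin{equation}\label{eq:goal}
\int_Q\rho\lesssim E_d(\epsilon,r).
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{lem:local}
Let $g:\R^d\to\R$ be bounded and measurable, and vanish outside $Q$. Let
$H=\prod_j[-h_j,h_j]$ with all $h_j\ge0$. Then
\begin{equation}\label{eq:local}
(2\pi)^d\int_Q\rho\,g^2\le\|g\|^2\,|\partial_HK|
+\frac{2|K|}{\epsilon}\int_{\R^d\setminus H}|\widehat g|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\eta\in\R^d$, put $g_\eta(x)=g(x)e^{ix\cdot\eta}\in L^2(Q)$ and
\[
F(\eta):=\sum_kw_k|\langle f_k,g_\eta\rangle|^2 .
\]
Since $\langle f_k,g_\eta\rangle=(2\pi)^{d/2}\,\widehat{gf_k}(\eta)$, the
theorems of Tonelli and Plancherel show that $\int_{\R^d}F$ equals the left
side of \eqref{eq:local}.

We bound $F$ in two ways. First, $w_k\le1$ gives $F(\eta)\le\|g\|^2$. So the
integral of $F$ over $\partial_HK$ is at most the first term on the right of
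\eqref{eq:local}.

Second, use $w_k\le\lambda_k/\epsilon$ if $\eta\notin K$, and
$w_k\le(1-\lambda_k)/\epsilon$ if $\eta\in K$. As
$\widehat{g_\eta}(\eta+\zeta)=\widehat g(\zeta)$, in either case
\eqref{eq:forms} yields
\[
F(\eta)\le\frac1\epsilon\int_{\R^d}|\widehat g(\zeta)|^2\,
|\chi_K(\eta+\zeta)-\chi_K(\eta)|\,d\zeta .
\]
If $\eta\notin\partial_HK$, then $\chi_K$ is constant on $\eta+H$, so the
integrand vanishes for $\zeta\in H$. Therefore
\begin{equation}\label{eq:off}
\int_{\R^d\setminus\partial_HK}F\le\frac1\epsilon
\int_{\R^d\setminus H}|\widehat g(\zeta)|^2
\left(\int_{\R^d}|\chi_K(\eta+\zeta)-\chi_K(\eta)|\,d\eta\right)d\zeta .
\end{equation}
The inner integral is at most $2|K|$, which gives the second term.
\end{proof}

\subsection{The boundary layer of a convex body}

\begin{lemma}\label{lem:layer}
If $H=\prod_j[-h_j,h_j]$ with all $h_j\ge0$, then
\[
|\partial_HK|\le2^{d+1}\sum_{j=1}^dh_j\prod_{i\ne j}(r+h_i).
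\]
\end{lemma}

\begin{proof}
Write $H=\sigma_1+\dots+\sigma_d$, where $\sigma_j=\{te_j:|t|\le h_j\}$ and
$e_j$ is the $j$th coordinate vector. Starting from $K_0^+=K_0^-=K$, define
\[
K_j^+=K_{j-1}^++\sigma_j,\qquad
K_j^-=\{\eta:\eta+\sigma_j\subset K_{j-1}^-\}\qquad(1\le j\le d).
\]
These are compact convex subsets of $\prod_i[-r-h_i,r+h_i]$, possibly empty. We
have $\eta\in K_d^+$ exactly when $\eta+H$ meets $K$, and $\eta\in K_d^-$
exactly when $\eta+H\subset K$. So $|\partial_HK|=|K_d^+|-|K_d^-|$.

A line parallel to $e_j$ that meets $K_{j-1}^\pm$ does so in an interval, and
passing to $K_j^\pm$ changes the length of this interval by at most $2h_j$. A
line parallel to $e_j$ that misses $K_{j-1}^\pm$ also misses $K_j^\pm$. By
Fubini's theorem, $|K_j^\pm|$ and $|K_{j-1}^\pm|$ differ by at most
$2h_j\prod_{i\ne j}(2r+2h_i)$. Sum over $j$ and over the two signs.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

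\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify \eqref{eq:goal}. Let $m=\lceil\log_2(r/\epsilon)\rceil$. Then
$m\lesssim\log(r/\epsilon)$ and, because $|K|\le(2r)^d$,
\begin{equation}\label{eq:m}
2^{-m}|K|/\epsilon\lesssim r^{d-1}.
\end{equation}
Let $\cW$ consist of the $2m$ intervals
\[
[2^{-j-1},2^{-j}]\quad\text{and}\quad[1-2^{-j},1-2^{-j-1}],\qquad1\le j\le m .
\]
They tile $[2^{-m-1},1-2^{-m-1}]$, and $3I\subset[0,1]$ for each $I\in\cW$. So
the boxes $R=I_1\times\dots\times I_d$ with $I_1,\dots,I_d\in\cW$ satisfy
$3R\subset Q$, and they tile $Q$ apart from a set $U$ with $|U|\le d\,2^{-m}$.

\medskip\noindent\textbf{Step 1: the set $U$.}
Apply Lemma \ref{lem:local} with $g=\chi_U$ and $H=\{0\}$. Here $\partial_HK$
is empty, so by \eqref{eq:m},
\[
\int_U\rho\lesssim|K|\,|U|/\epsilon\lesssim r^{d-1}.
\]

\medskip\noindent\textbf{Step 2: one box.}
For $R=I_1\times\dots\times I_d$, take $g$ and $H$ from Lemma \ref{lem:cutoff},
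so that $h_j=4m/|I_j|$. The function $g$ equals $1$ on $R$ and vanishes outside
$Q$. Lemma \ref{lem:local}, followed by Lemma \ref{lem:layer} and
\eqref{eq:m}, gives
\[
\int_R\rho\lesssim|R|\,|\partial_HK|+|R|\,\frac{4^{-m}|K|}{\epsilon}
\lesssim m\sum_{j=1}^d\prod_{i\ne j}\bigl(r|I_i|+m\bigr)+|R|\,r^{d-1}.
\]

\medskip\noindent\textbf{Step 3: summation.}
For fixed $j$, the sum over all the boxes factors:
\[
\sum_{I_1,\dots,I_d\in\cW}\ \prod_{i\ne j}\bigl(r|I_i|+m\bigr)
=2m\Bigl(\sum_{I\in\cW}\bigl(r|I|+m\bigr)\Bigr)^{d-1}
\le2m\,(r+2m^2)^{d-1}.
\]
Since also $\sum_R|R|\le1$, we conclude that
\[
\int_Q\rho\lesssim r^{d-1}+m^2(r+m^2)^{d-1}
\lesssim\max\{r^{d-1}m^2,\ m^{2d}\}\lesssim E_d(\epsilon,r).\qedhere
\]
\end{proof}

\begin{remark}
A small change sharpens the dependence on $r$. Use
$n=\lceil\log_2(r/\epsilon)\rceil$ dyadic scales as before, but take cutoffs of
the lower order $m=\lceil\log_2(1/\epsilon)\rceil$. Step 1 is unaffected. In
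Step 2, shifting one coordinate at a time and slicing as in Lemma
\ref{lem:layer} bounds the inner integral in \eqref{eq:off} by
$2(2r)^{d-1}\sum_j|\zeta_j|$. For $\zeta\notin H$, put
$t=\max_j|\zeta_j|/h_j>1$. Then $\sum_j|\zeta_j|\le t\sum_jh_j$, and
\eqref{eq:sinc} gives
\[
t\,|\widehat g(\zeta)|^2\le t\,(2t)^{-2m}|\widehat{\chi_{2R}}(\zeta)|^2
\le\epsilon\,|\widehat{\chi_{2R}}(\zeta)|^2 .
\]
So \eqref{eq:off} is $\lesssim|R|\,r^{d-1}\sum_jh_j$, which is absorbed by the
first term in Step 2. Step 3 now gives $\int_Q\rho\lesssim mn(r+mn)^{d-1}$.
Hence Theorem \ref{thm:main} holds with $E_d(\epsilon,r)$ replaced by
\[
\Lambda\,(r+\Lambda)^{d-1},\qquad\Lambda=\log(1/\epsilon)\log(r/\epsilon).
\]
For fixed $s>0$ and $r^{-s}\le\epsilon<1/2$, this has the same order as
\eqref{eq:KD} when $r\to\infty$.
\end{remark}

\begin{thebibliography}{KRD21}
\addcontentsline{toc}{section}{References}

\bibitem[Azi26]{Azi26}
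A.~Azimifard, \emph{Plunge bounds for Fourier concentration operators:
geometry, smoothing, and wave packets}, arXiv:2610.09406 (2026).

\bibitem[Ber72]{Ber72}
F.~A.~Berezin, \emph{Covariant and contravariant symbols of operators},
Math. USSR-Izv. \textbf{6} (1972), 1117--1151.

\bibitem[HIM25]{HIM25}
K.~Hughes, A.~Israel and A.~Mayeli, \emph{On the eigenvalue distribution of
spatio-spectral limiting operators in higher dimensions, II},
J. Fourier Anal. Appl. \textbf{31} (2025), article 51.

\bibitem[HIM26]{HIM26}
K.~Hughes, A.~Israel and A.~Mayeli, \emph{Localized frames on Euclidean balls},
arXiv:2607.23953 (2026).

\bibitem[H\"or90]{Hor}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I},
2nd ed., Springer, 1990.

\bibitem[IM24]{IM24}
A.~Israel and A.~Mayeli, \emph{On the eigenvalue distribution of
spatio-spectral limiting operators in higher dimensions},
Appl. Comput. Harmon. Anal. \textbf{70} (2024), 101620; arXiv:2301.09616.

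\bibitem[Isr15]{Isr15}
A.~Israel, \emph{The eigenvalue distribution of time-frequency localization
operators}, arXiv:1502.04404 (2015).

\bibitem[KD26]{KD26}
A.~Kulikov and M.~Dam Larsen, \emph{Sharp estimates for eigenvalues of
localization operators with applications to area laws},
arXiv:2603.23832 (2026).

\bibitem[KRD21]{KRD21}
S.~Karnik, J.~Romberg and M.~A.~Davenport, \emph{Improved bounds for the
eigenvalues of prolate spheroidal wave functions and discrete prolate
spheroidal sequences}, Appl. Comput. Harmon. Anal. \textbf{55} (2021), 97--128.

\bibitem[Lan67]{Lan67}
H.~J.~Landau, \emph{Necessary density conditions for sampling and interpolation
of certain entire functions}, Acta Math. \textbf{117} (1967), 37--52.

\bibitem[Lan75]{Lan75}
H.~J.~Landau, \emph{On Szeg\H{o}'s eigenvalue distribution theorem and
non-Hermitian kernels}, J. Analyse Math. \textbf{28} (1975), 335--357.

\bibitem[LP62]{LP62}
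H.~J.~Landau and H.~O.~Pollak, \emph{Prolate spheroidal wave functions, Fourier
analysis and uncertainty, III}, Bell System Tech. J. \textbf{41} (1962),
1295--1336.

\bibitem[LW80]{LW80}
H.~J.~Landau and H.~Widom, \emph{Eigenvalue distribution of time and frequency
limiting}, J. Math. Anal. Appl. \textbf{77} (1980), 469--481.

\bibitem[LY83]{LY83}
P.~Li and S.-T.~Yau, \emph{On the Schr\"odinger equation and the eigenvalue
problem}, Comm. Math. Phys. \textbf{88} (1983), 309--318.

\bibitem[MRS24]{MRS24}
F.~Marceca, J.~L.~Romero and M.~Speckbacher, \emph{Eigenvalue estimates for
Fourier concentration operators on two domains},
Arch. Ration. Mech. Anal. \textbf{248} (2024), article 35; arXiv:2301.11685.

\bibitem[SP61]{SP61}
D.~Slepian and H.~O.~Pollak, \emph{Prolate spheroidal wave functions, Fourier
analysis and uncertainty, I}, Bell System Tech. J. \textbf{40} (1961), 43--63.

\end{thebibliography}

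\end{document}
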